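\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\h}{\hbar}
\newcommand{\weight}[1]{\langle #1\rangle}
\newcommand{\Nrm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\op}{\boldsymbol{\gamma}}
\newcommand{\rhor}{\widehat{\rho}^{\,\mathrm r}}
\newcommand{\ints}{\int_{-1/2}^{1/2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sharp semiclassical limit in quantum Landau damping]{The Sharp Rate of the Semiclassical Limit in Quantum Landau Damping with Coulomb Repulsion}
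\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the Hartree and Vlasov--Poisson equations in $\R^3$, linearized at a radial nonincreasing equilibrium of finite smoothness. We determine, up to multiplicative constants, the largest $L^2$ distance between the Wigner transform and the classical solution on every long time interval, including the half-line. The convergence is uniform in time if and only if the equilibrium is not compactly supported. For charged perturbations of the Maxwellian, its rate is exactly $|\ln\h|^{-1/4}$, although the scattering states converge at rate $\h$. We also obtain, without analyticity, decay of the electric field uniformly in $\h$, and an error of order $\h^2t^{-1/2}$ for the density and the field in supremum norm.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the size, over long times, of the quantum corrections to linear Landau damping. The classical model is the Vlasov--Poisson equation on $\R^3\times\R^3$, linearized at an equilibrium $\mu(v)$:
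\begin{equation}\label{eq:VP}
\partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v\mu=0,\qquad E=-\nabla V,\qquad -\Delta V=\rho=\int_{\R^3}f\dd v.
\end{equation}
The decay of $E$ was discovered by Landau~\cite{Landau}, and Mouhot and Villani~\cite{MV} proved it for the nonlinear equation on the torus. In the whole space, long waves oscillate and are only weakly damped. Glassey and Schaeffer~\cite{GS} showed that the decay of $E$ in $L^2$ is then limited by the tail of $\mu$. The splitting of $E$ into dispersive waves and a damped remainder was obtained in~\cite{BMM,HNR,IPWW} for analytic equilibria and in~\cite{Nguyen} for radial equilibria of finite smoothness. Pointwise bounds for compactly supported equilibria are given in~\cite{LNX}.

The quantum model is the Hartree equation. Its linearization with Coulomb interaction was analyzed by Nguyen and You~\cite{NY} for a fixed value of the Planck constant $\h$. For short-range interactions, the limit $\h\to0$ near homogeneous equilibria was studied in~\cite{LS}. Smith~\cite{Smith1,Smith2} proved in that case that the limit is uniform in time, with an error $O(|\ln\h|^{-1/3})$ for the nonlinear equation. Near the vacuum, Hadama and Hong~\cite{HH} obtained a uniform error $O(\h^2)$, again for short-range interactions.

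The closest work to ours is that of Bian, Grenier, Lafleche and Nguyen~\cite{BGLN}. They treat the linearized Coulomb problem uniformly in $\h$, for analytic, radial and strictly decreasing equilibria with thin tails. Their main theorem gives the decay of the field and, for matching initial data, the bounds
\begin{equation}\label{eq:BGLN}
\Nrm{\rho_\h(t)-\rho_0(t)}{L^\infty}\lesssim\h^2,\qquad \Nrm{f_\h(t)-f_0(t)}{L^2}\lesssim\h^2(1+t),
\end{equation}
where $f_\h$ is the Wigner transform of the quantum solution and $f_0$ solves~\eqref{eq:VP}. This justifies the classical description of the distribution function up to times $o(\h^{-2})$.

We determine what happens at all times. For a perturbation of nonzero charge and every large $T$, including $T=\infty$, we prove that
\begin{equation*}
\sup_{0\le t\le T}\Nrm{f_\h(t)-f_0(t)}{L^2}\asymp\sup_{R\ge1}\frac{\h^2R^{-1/2}}{\h^2+R^7\mu(R)+R^4/T}\,.
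\end{equation*}
The equilibrium need not be analytic or strictly decreasing. It may have compact support, or a tail as heavy as $|v|^{-m}$ for any $m>3$. For $m>5$ we also gain a factor $t^{-1/2}$ in the first bound of~\eqref{eq:BGLN}. All our results concern the linearized equations.

\subsection{The Hartree equation and the Wigner transform}

The Wigner transform of a self-adjoint operator $\op$ on $L^2(\R^3)$ with kernel $\op(x,y)$ is the real function
\begin{equation*}
f(x,v)=\int_{\R^3}e^{-iy\cdot v/\h}\,\op(x+\tfrac y2,x-\tfrac y2)\dd y,
\end{equation*}
see~\cite{LP}. The density of $\op$ is $\rho(x)=(2\pi\h)^3\op(x,x)=\int f\dd v$, and $\Nrm f{L^2}$ is $(2\pi\h)^{3/2}$ times the Hilbert--Schmidt norm of $\op$. The operator $\mu(-i\h\nabla)$ has Wigner transform $\mu(v)$. The Hartree equation linearized at this state is
\begin{equation}\label{eq:Hartree}
i\h\,\partial_t\op=\bigl[-\tfrac{\h^2}2\Delta,\op\bigr]+\bigl[V,\mu(-i\h\nabla)\bigr],\qquad -\Delta V=\rho .
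\end{equation}
For $0<\h\le1$, we denote by $f_\h$, $\rho_\h$ and $E_\h=-\nabla V$ the Wigner transform, the density and the field of a solution of~\eqref{eq:Hartree}. The index $\h=0$ stands for Equation~\eqref{eq:VP}.

\section{Statement of the main results}

Throughout the paper, $\mu\in C^8(\R^3)$ is a radial probability density, nonincreasing in $|v|$, such that for some $m>3$
\begin{equation}\label{eq:hyp}
|\partial^\beta\mu(v)|\lesssim\weight v^{-m-|\beta|},\qquad|\beta|\le8,
\end{equation}
where $\weight v=\sqrt{1+|v|^2}$. The equilibria of~\cite{BGLN} satisfy these assumptions with $m=8$. We write $\mu(R)$ for the value of $\mu$ on $\{|v|=R\}$, and we set
\[
\Upsilon:=\sup\{R:\mu(R)>0\}\in(0,\infty].
\]
The constants implied by $\lesssim$ and $\asymp$ never depend on time, on frequency or on $\h\in[0,1]$.

We take for all $\h$ the same real initial datum $f_\h(0)=g$, and refer to Remark~\ref{rem:data} for data depending on $\h$. We assume that
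\begin{equation*}
\Nrm gX:=\Nrm{\,|x|\,g}{L^1}+\sum_{|\alpha|,|\beta|\le4}\Nrm{\weight v^3\partial_x^\alpha\partial_v^\beta g}{L^1}<\infty .
\end{equation*}
The charge, the dipole moment and the momentum of $g$ are $Q=\iint g$, $Q_x=\iint x\,g$ and $Q_v=\iint v\,g$. Let $\nu=1/2$ if $Q\ne0$ and $\nu=3/2$ if $Q=0$. For $0<\h\le 1$ and $1\le T\le\infty$, define
\begin{equation}\label{eq:delta}
\delta(\h,T):=\sup_{R\ge1}\frac{\h^2R^{-\nu}}{\h^2+R^7\mu(R)+R^4/T}\,.
\end{equation}

\begin{thm}\label{thm:L2}
For all $t\ge0$ and $\h\in[0,1]$, one has $\Nrm{f_\h(t)}{L^2}+\Nrm{E_\h(t)}{L^2}\lesssim\Nrm gX$. For all $\h\in(0,1]$ and $T\in[1,\infty]$,
\begin{equation}\label{eq:upper}
\sup_{t\le T}\Nrm{f_\h(t)-f_0(t)}{L^2}+\sup_{t\le T}\Nrm{E_\h(t)-E_0(t)}{L^2}\lesssim\delta(\h,T)\,\Nrm gX .
\end{equation}
Conversely, assume that $(Q,Q_x,Q_v)\ne0$. Then there are $c,T_0>0$, depending only on $\mu$ and $g$, such that each of the two suprema is at least $c\,\delta(\h,T)$ for all $\h\in(0,1]$ and $T\in[T_0,\infty]$.
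\end{thm}

Since $\delta(\h,T)\le\h^2T$, we recover the second bound of~\eqref{eq:BGLN}. Moreover, $\delta(\h,\infty)\to0$ as $\h\to 0$ exactly when $\Upsilon=\infty$. Hence \emph{the semiclassical limit holds in $L^2$ uniformly in time if and only if $\mu$ is not compactly supported.} In particular it does so for all the equilibria of~\cite{BGLN}. The uniform rate is $\h^2$ if and only if $\mu(v)\gtrsim\weight v^{-7-\nu}$. Formula~\eqref{eq:delta} gives the following orders of magnitude.
\begin{equation*}
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l}
\mu(v)&\delta(\h,T)\\\hline
c\weight v^{-3-\beta},\quad 0<\beta\le4+\nu&\h^2\\
c\weight v^{-3-\beta},\quad \beta>4+\nu&\min\bigl(\h^{2\nu/(\beta-4)},\ \h^2\,T^{1-(4+\nu)/\beta}\bigr)\\
c\,e^{-\weight v^\beta},\quad \beta>0&\min\bigl((\ln\tfrac2\h)^{-\nu/\beta},\ \h^2\,T(\ln2T)^{-(4+\nu)/\beta}\bigr)\\
\text{compactly supported}&\min(1,\ \h^2\,T)
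\end{array}
\end{equation*}

The formula has a simple interpretation. Plasma waves of wave number about $1/R$ have $L^2$ norm of order $R^{-\nu}$. Quantum effects shift their frequency by about $\h^2R^{-4}$. This shift has an effect of order one only if it exceeds both $1/T$ and the Landau damping rate, which is roughly $R^3\mu(R)$.

We next consider supremum norms.

\begin{thm}\label{thm:Linfty}
Assume that $m>5$. Then, for all $t\ge0$ and $\h\in[0,1]$,
\begin{gather}
\label{eq:decay}
\Nrm{\rho_\h(t)}{L^\infty}\lesssim\frac{\Nrm gX}{\weight t^{3/2}},\qquad
\Nrm{E_\h(t)}{L^\infty}\lesssim\frac{|Q|}{\weight t}+\frac{\Nrm gX}{\weight t^{3/2}},\\
\label{eq:limit}
\Nrm{\rho_\h(t)-\rho_0(t)}{L^\infty}+\Nrm{E_\h(t)-E_0(t)}{L^\infty}\lesssim\frac{\h^2}{\weight t^{1/2}}\,\Nrm gX .
\end{gather}
If $Q\ne0$, then $\liminf_{t\to\infty}t\,\Nrm{E_\h(t)}{L^\infty}>0$ for every $\h$. If in addition $\mu$ decays faster than any power, the exponent $1/2$ in~\eqref{eq:limit} cannot be increased.
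\end{thm}

Finally, the error can become much smaller again once the waves have been absorbed.

\begin{thm}\label{thm:scattering}
Assume that $\Upsilon=\infty$. Then $f_\h(t,x+tv,v)$ has a limit $f_\h^\infty$ in $L^2$ as $t\to\infty$, and $\Nrm{f_\h^\infty-f_0^\infty}{L^2}\lesssim\delta(\h,\infty)\Nrm gX$. If moreover $|\nabla\mu|\lesssim\weight v\mu$, then
\begin{equation}\label{eq:scattering}
\Nrm{f_\h^\infty-f_0^\infty}{L^2}\lesssim\h\,\Nrm gX .
\end{equation}
For $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $Q\ne0$ and small $\h$, the left-hand side is at least $c\,\h\,|\ln\h|^{-5/2}$.
\end{thm}

\begin{remark}\label{rem:data}
If the quantum solution starts from $g_\h$ instead of $g$, then by linearity it suffices to add $\Nrm{g_\h-g}X$ to the right-hand side of~\eqref{eq:upper}, and $\weight t^{-1}\Nrm{g_\h-g}X$ to that of~\eqref{eq:limit}.

We assume more on the data than is stated in~\cite[Theorem~2.1]{BGLN}, where the bounds in $L^\infty$ are formulated for integrable data with equal densities. Some strengthening is necessary. An integrable density need not generate a bounded field, and two Gaussians with the same density and different temperatures have different densities at later times. Also, the rate $t^{-3/2}$ for $E_\h$ is stated there without a condition on $Q$, with a reference to~\cite{BMM}, where $Q=0$ is assumed. Theorem~\ref{thm:Linfty} shows that this rate holds if and only if $Q=0$.
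\end{remark}

As in~\cite{BGLN}, we view the Wigner equation as a Vlasov equation with a discrete gradient. The use of a smooth nonanalytic extension of the dielectric function comes from~\cite{Nguyen,NY,HNR2}. Our filtering of the source in Lemma~\ref{lem:source} is a variant of the integrations by parts in time of~\cite{BMM,Nguyen}. The main new steps are the bound on resonant particles in Lemma~\ref{lem:W}, which is uniform as the damping rate goes to zero, and the matching estimates of Section~\ref{sec:proofs}. From now on, $\Nrm gX=1$.

\section{Fourier transform of the Wigner equation}

We write $\widehat\varphi(k)=\int e^{-ik\cdot x}\varphi\dd x$ and $\widetilde\varphi(\omega,k)=\int_0^\infty e^{i\omega t}\widehat\varphi(t,k)\dd t$. For $k\ne0$ we set
\begin{equation*}
r=|k|,\qquad u=v\cdot k/r,\qquad v_\perp=v-uk/r,\qquad q=\h r,\qquad\tau=\h^2,
\end{equation*}
and we often omit the index $\h$. Let $D_q$ be the centered difference quotient of step $q$ in the variable $u$, with $D_0=\partial_u$. Then
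\begin{equation}\label{eq:Dq}
D_q\varphi(u)=\ints\varphi'(u+qs)\dd s,\qquad
\partial_\tau D_q\varphi(u)=r^2\ints p(s)\,\varphi'''(u+qs)\dd s,
\end{equation}
where $p(s)=\frac14(\frac14-s^2)$ has integral $1/24$. The second formula follows from the first by an integration by parts in $s$. Equations~\eqref{eq:VP} and~\eqref{eq:Hartree} both take the form $\partial_t\widehat f+iru\widehat f=\frac ir\,\widehat\rho\,D_q\mu$. Hence
\begin{equation}\label{eq:Duhamel}
\widehat f=e^{-irut}\,\widehat g+\cT\widehat\rho,\qquad
\cT\varphi(t):=\frac ir\,D_q\mu\int_0^te^{-iru(t-s)}\varphi(s)\dd s,\qquad \widehat E=-\frac{ik}{r^2}\,\widehat\rho .
\end{equation}
The marginal $F(u)=\int\mu\dd v_\perp$ is even, and
\begin{equation}\label{eq:F}
F'(u)=-2\pi u\,\mu(|u|),\qquad|F^{(j)}(u)|\lesssim\weight u^{2-m-j}\quad\text{for }j\le9 .
\end{equation}
Let $S(t,x)=\int g(x-tv,v)\dd v$ be the free density. Integrating~\eqref{eq:Duhamel} in $v$ gives
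\begin{equation}\label{eq:Volterra}
\widehat\rho+K*\widehat\rho=\widehat S,\qquad K(t)=\frac{\sin(\h r^2t/2)}{\h r^2/2}\,\widehat F(rt),
\end{equation}
where $*$ is the convolution on $[0,t]$. This Volterra equation determines the solution for each $k\ne0$.

\begin{lem}\label{lem:source}
For $\im\omega\ge0$ and $j\le2$,
\begin{equation}\label{eq:Ssymbol}
|\partial_\omega^j\widetilde S(\omega,k)|\lesssim\weight r^{-4}(|\omega|+r)^{-1-j}.
\end{equation}
As $r\to0$, uniformly for $\im\omega\ge0$ and $|\omega|\ge1/2$,
\begin{equation}\label{eq:Sexp}
\widetilde S(\omega,k)=\frac{iQ}\omega+\frac{k\cdot Q_x}\omega+\frac{ik\cdot Q_v}{\omega^2}+o(r).
\end{equation}
Let $\varpi(\omega)=\omega^3(\omega+i)^{-3}$ and $\psi(t)=t^2e^{-t}/2$. Then $\varpi\widetilde S=\widetilde\Sigma$, where
\begin{equation}\label{eq:Sigma}
\widehat\Sigma(t,k)=Q\,\psi''(t)+ik\cdot\widehat J(t,k),\qquad\Nrm{J(t)}{L^1}\lesssim\weight t^{-2}.
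\end{equation}
\end{lem}

\begin{proof}
The function $\widehat S(t,k)$ is the Fourier transform of $g$ in $(x,v)$, evaluated at $(k,kt)$. Therefore $|\partial_t^l\widehat S|\lesssim r^l\weight r^{-4}\weight{rt}^{-4}$ for $l\le3$. We obtain~\eqref{eq:Ssymbol} by estimating $\int_0^\infty e^{i\omega t}t^j\widehat S\dd t$ directly if $|\omega|\le r$, and after $j+1$ integrations by parts otherwise. Three integrations by parts give
\[
\widetilde S=i\omega^{-1}\widehat S(0)-\omega^{-2}\partial_t\widehat S(0)+O(r^2)
\]
for $|\omega|\ge1/2$. This proves~\eqref{eq:Sexp}, since $\widehat S(0)=Q-ik\cdot Q_x+o(r)$ and $\partial_t\widehat S(0)=-ik\cdot Q_v+o(r)$.

With $\lambda=-i\omega$, we have $\varpi=\lambda^3(1+\lambda)^{-3}$, and the transform of $\psi^{(l)}$ is $\lambda^l(1+\lambda)^{-3}$ for $l\le2$. Thus
\[
\Sigma=\psi''\,S(0)+\psi'\,\partial_tS(0)+\psi\,\partial_t^2S(0)+\psi*\partial_t^3S .
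\]
By Taylor's formula, $\widehat S(0,k)=Q+ik\cdot\widehat P(k)$, where $P(x)=-\int_0^1s^{-4}\,x\,S(0,x/s)\dd s$ satisfies $\Nrm P{L^1}\le1$. Next, $\partial_tS=-\nabla\cdot S_1$ with $S_1=\int v\,g(x-tv,v)\dd v$, and
\[
\partial_t^2S_1=\int v\,\bigl((v\cdot\nabla_x)^2g\bigr)(x-tv,v)\dd v=\frac1{t^2}\sum_{a,b}\int\bigl(\partial_{v_a}\partial_{v_b}(v\,v_av_b\,g)\bigr)(x-tv,v)\dd v .
\]
Hence $\Nrm{\partial_t^2S_1}{L^1}\lesssim\weight t^{-2}$, and we take $J=\psi''P-\psi'S_1(0)-\psi\,\partial_tS_1(0)-\psi*\partial_t^2S_1$.
\end{proof}

\section{Study of the dielectric function}

\subsection{Construction of the dielectric function}

For $\im z>0$, let
\begin{equation*}
\Phi(z)=\int_\R\frac{F'(u)}{u-z}\dd u=\int_\R\frac{F(u)}{(u-z)^2}\dd u,\qquad
\Phi_q(z)=\ints\Phi(z+qs)\dd s .
\end{equation*}
Thus $\Phi_q$ is the Cauchy transform of $D_qF$. By~\eqref{eq:Duhamel}, for $\im\omega$ large,
\begin{equation}\label{eq:resolvent}
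\widetilde\rho=\frac{\widetilde S}\epsilon,\qquad
\widetilde f=\frac1{ru-\omega}\Bigl(-i\widehat g+\frac{\widetilde S}r\,\frac{D_q\mu}\epsilon\Bigr),\qquad
\epsilon(\omega):=1-\frac1{r^2}\,\Phi_q\Bigl(\frac\omega r\Bigr).
\end{equation}
We recall that the Cauchy transform of a real function $\varphi\in L^1\cap W^{1,\infty}$ is bounded by $C\Nrm\varphi{L^1\cap W^{1,\infty}}$ and is continuous up to the real axis, where its imaginary part is $\pi\varphi$. In particular,
\begin{equation}\label{eq:Plemelj}
\im\epsilon(ru)=-\pi r^{-2}D_qF(u),\qquad u\in\R .
\end{equation}
Below, $\nabla$ denotes the real gradient on $\CC$, and $\partial$, $\bar\partial$ denote the Wirtinger derivatives. If $m>5$, we set $\theta=\int u^2F\dd u$.

\begin{lem}\label{lem:Phi}
Let $\Pi(z)=z^{-2}$ if $m\le5$ and $\Pi(z)=z^{-2}+3\theta z^{-4}$ if $m>5$, and let $n=2$ and $n=4$ respectively. The function $\Phi$ has a $C^7$ extension to $\CC$ such that $\Phi(-\bar z)=\overline{\Phi(z)}$ and, for some $\eta\in(0,1)$,
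\begin{equation}\label{eq:Phi}
|\nabla^j(\Phi-\Pi)(z)|\lesssim|z|^{-n-\eta-j},\qquad|z|\ge1,\quad j\le7 .
\end{equation}
\end{lem}

\begin{proof}
Fix $0<\eta<\min(1,m-1-n)$. Since $\Phi^{(j)}$ is the Cauchy transform of $F^{(j+1)}$, the function $\Phi$ is $C^7$ in the closed upper half-plane. Let $\im z>0$ and $L=|z|\ge1$. Write $F=F_1+F_2$ with $F_1(u)=\phi(u/L)F(u)$, where $\phi$ is smooth, even, supported in $[-\frac12,\frac12]$ and equal to $1$ near $0$.

By~\eqref{eq:F}, the function $s\mapsto L^{m-1+j}F_2^{(j+1)}(Ls)$ is bounded in $L^1\cap W^{1,\infty}$. So $F_2$ contributes $O(L^{1-m-j})$ to $\Phi^{(j)}(z)$. The contribution of $F_1$ is $(j+1)!\int F_1(u)(u-z)^{-j-2}\dd u$. We expand the kernel in powers of $u/z$ up to order $n-2$, with an error $O(L^{-j-2}|u/L|^{n-2+\eta})$. Odd powers integrate to zero, $|u|^{n-2+\eta}F$ is integrable, and $\int u^lF_2=O(L^{l+3-m})$ for $l\le n-2$. This proves~\eqref{eq:Phi} for $\im z\ge0$.

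Let $\phi_1$ be smooth, radial, zero near $0$ and equal to $1$ for $|z|\ge1$. We extend $\Psi=\Phi-\phi_1\Pi$ by the reflection of Hestenes~\cite{Hestenes}:
\[
\Psi(x-iy):=\sum_{l=1}^8c_l\,\Psi(x+ily)\quad(y>0),\qquad\text{where }\sum_{l=1}^8c_l(-l)^j=1\text{ for }0\le j\le7 .
\]
This extension is $C^7$ and preserves the symmetry. It also preserves the bounds, since $|x+ily|\asymp|x-iy|$.
\end{proof}

We use this extension to define $\epsilon(\omega)$ for all $\omega\in\CC$. As in~\eqref{eq:Dq},
\begin{equation}\label{eq:dtau}
\partial_\tau\epsilon(\omega)=-\ints p(s)\,\Phi''(\omega/r+qs)\dd s,
\end{equation}
where primes denote derivatives in the real direction. Hence, for bounded $r$,
\begin{equation}\label{eq:epsbound}
|\nabla^j\partial_\tau^l(\epsilon-1)|\lesssim(|\omega|+r)^{-2-j},\qquad j\le5,\quad l\le1 .
\end{equation}
For $|\omega|\ge1/2$ and $r\le1/4$, Lemma~\ref{lem:Phi} gives
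\begin{gather}
\label{eq:exp}
\epsilon=1-\frac1{\omega^2}+O(r^\eta),\qquad\partial_\tau\epsilon=-\frac{r^4}{4\omega^4}+O(r^{4+\eta}),\\
\label{eq:exp2}
\epsilon=1-\frac1{\omega^2}-\frac{3\theta r^2}{\omega^4}+O(r^{2+\eta})\qquad\text{if }m>5 .
\end{gather}
The error terms keep their size under up to five applications of $r\partial_r$ and $\nabla$.

\subsection{Zeros of the dielectric function in the closed upper half-plane}

For $\h=0$ and for fixed $\h$, the threshold $\kappa$ below is the survival threshold of~\cite{Nguyen,NY}.

\begin{lem}\label{lem:zeros}
The function $\Phi_q$ has no zero in the closed upper half-plane. If $\Upsilon=\infty$, neither has $\epsilon$. If $\Upsilon<\infty$, there is a continuous function $\kappa(\tau)>0$ such that $\epsilon$ has no zero there for $r>\kappa(\tau)$, and exactly two for $r\le\kappa(\tau)$. These zeros are real, simple and opposite, of modulus at least $r(\Upsilon+q/2)$.
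\end{lem}

\begin{proof}
The function $D_qF$ is odd. By~\eqref{eq:F}, on $[0,\infty)$ it is negative between $u_-=\max(q/2-\Upsilon,0)$ and $u_+=\Upsilon+q/2$, and zero elsewhere. By oddness,
\[
\Phi_q(z)=\int_\R\frac{u\,D_qF(u)}{u^2-z^2}\dd u .
\]
If $\im z>0$, then either $z^2\notin\R$ and $\Phi_q(z)\notin\R$, or $z^2<0$ and $\Phi_q(z)<0$. Now let $z$ be real. If $|z|\le u_-$, the formula shows that $\Phi_q(z)<0$. If $u_-<|z|<u_+$, then $\im\Phi_q(z)=\pi D_qF(z)\ne0$.

Finally, if $\Upsilon<\infty$, then on $[\Upsilon,\infty)$ the function $\Phi(z)=\int F(u)(z-u)^{-2}\dd u$ is positive, has a negative derivative and tends to $0$. The same holds for $\Phi_q$ on $[u_+,\infty)$. So $\epsilon$ has a positive zero if and only if $r^2\le\int_0^1\Phi(\Upsilon+\h rs)\dd s$. The right-hand side is positive, continuous and nonincreasing in $r$, and $\kappa(\tau)$ is the value of $r$ giving equality.
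\end{proof}

\subsection{Zeros of the dielectric function near the real axis}

We fix a small $r_0>0$, depending only on $\mu$. If $\Upsilon=\infty$, we set $\kappa(\tau)=r_0$.

\begin{lem}\label{lem:zeta}
For some $c_1\in(0,r_0]$, the function $\epsilon$ has a zero $\zeta=\zeta(\tau,r)$, defined on
\[
U=\{(\tau,r):0\le\tau\le1,\ 0<r\le\kappa(\tau)+c_1\},
\]
which is the positive zero of Lemma~\ref{lem:zeros} whenever the latter exists. With $\Gamma=-\im\zeta$ and $\epsilon^{(1)}=\partial\epsilon(\zeta)$, the following holds on $U$.
\begin{enumerate}
\item[(i)] One has $\re\zeta\asymp1$, $0\le\Gamma\le1/8$ and $|\epsilon^{(1)}|\asymp1$. For $Z\in\{\zeta,\epsilon^{(1)}\}$ and $j\le2$,
\[
|(r\partial_r)^jZ|\lesssim1,\qquad|(r\partial_r)^j\partial_\tau Z|\lesssim r^4 .
\]
\item[(ii)] If $r\le2r_0$, then $|\zeta-1|\le Cr^\eta\le1/8$ and $|\epsilon(\omega)|\asymp|\omega-\zeta|$ for $|\omega-1|\le1/4$. Moreover,
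\begin{equation}\label{eq:Landau}
r^{-3}\mu(2/r)\lesssim\Gamma\lesssim r^{-3}\mu\bigl(1/(2r)\bigr).
\end{equation}
\item[(iii)] If $m>5$, then $\zeta=1+\frac32\theta r^2+O(r^{2+\eta})$, and
\[
\re\partial_r\zeta\gtrsim r,\qquad\re\partial_r^2\zeta\gtrsim1,\qquad|\partial_r^j\zeta|\lesssim r^{2-j}\quad\text{for }1\le j\le3 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let first $r\le2r_0$. The map $1-\omega^{-2}$ is bi-Lipschitz on the disc $|\omega-1|\le1/4$ and vanishes at its center. By~\eqref{eq:exp}, $\epsilon$ is uniformly bi-Lipschitz on this disc and has a unique zero $\zeta=1+O(r^\eta)$ in it. Lemma~\ref{lem:zeros} gives $\Gamma\ge0$. Applying $r\partial_r$ and $\partial_\tau$ to the equation $\epsilon(\zeta)=0$ and using~\eqref{eq:exp}, we obtain (i).

By~\eqref{eq:F}, \eqref{eq:Plemelj} and the monotonicity of $\mu$, the bounds~\eqref{eq:Landau} hold with $\im\epsilon(\omega)$ in place of $\Gamma$, for every $\omega\in[\frac34,\frac54]$. At $\omega=\re\zeta$, we have $\im\epsilon(\omega)\le|\epsilon(\omega)|\lesssim\Gamma$. The function $\re\epsilon$ changes sign in this interval, and at a zero $\omega$ of $\re\epsilon$ we have $\Gamma\le|\omega-\zeta|\lesssim\im\epsilon(\omega)$. This proves (ii).

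The zero near $1$ of $1-\omega^{-2}-3\theta r^2\omega^{-4}$ is a smooth function of $r^2$, equal to $1+\frac32\theta r^2+O(r^4)$. By~\eqref{eq:exp2} and implicit differentiation,
\[
(r\partial_r)^j\bigl(\zeta-1-\tfrac32\theta r^2\bigr)=O(r^{2+\eta}),\qquad j\le3,
\]
which gives (iii) for $r\le2r_0$. If $\Upsilon=\infty$, we conclude with $c_1=r_0$.

Let $\Upsilon<\infty$. By~\eqref{eq:Landau}, the zero just constructed is real if $r_0$ is small. For $r\le\kappa(\tau)$, let $\zeta$ be the positive zero of Lemma~\ref{lem:zeros}. It is simple, so the implicit function theorem and compactness extend it to $r\le\kappa(\tau)+c_1$, with the bounds (i) and the upper bounds in (iii).

It remains to show that $\partial_r\zeta>0$ and $\partial_r^2\zeta>0$ for $r_0\le r\le\kappa(\tau)$, since we may then decrease $c_1$. Set $y=\zeta+\h r^2s-ru$, and integrate against $F(u)\dd u\dd s$ over $|u|<\Upsilon$, $|s|<1/2$. The equation $\epsilon(\zeta)=0$ reads $\int y^{-2}=1$. Differentiating it twice gives
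\[
\partial_r\zeta\int y^{-3}=\int(u-2\h rs)\,y^{-3},\qquad
\partial_r^2\zeta\int y^{-3}=3\int(\partial_ry)^2y^{-4}-2\h\int s\,y^{-3}.
\]
The integrals converge up to $r=\kappa(\tau)$, because $y\ge r(\Upsilon-u)$ and $F(u)\lesssim(\Upsilon-|u|)^9$. The measure is even in $u$ and in $s$, while $y^{-3}$ is increasing in $u$ and nonincreasing in $s$. Both right-hand sides are therefore positive.
\end{proof}

Although $\epsilon$ need not be holomorphic at $\zeta$, its inverse looks like a simple pole when seen from the upper half-plane.

\begin{lem}\label{lem:pole}
There is $c_0>0$, with $c_0\le\re\zeta/4$ on $U$, such that for $(\tau,r)\in U$, $\im\omega\ge0$ and $0<|\omega-\zeta|\le c_0$, one has $|\epsilon(\omega)|\asymp|\omega-\zeta|$ and
\[
\Bigl|\partial_\omega^j\partial_\tau^l\Bigl(\frac1{\epsilon(\omega)}-\frac1{\epsilon^{(1)}\,(\omega-\zeta)}\Bigr)\Bigr|\lesssim1,\qquad j\le2,\quad l\le1 .
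\]
\end{lem}

\begin{proof}
Let $w=\omega-\zeta$, and let $A$ be either $\epsilon$ or $\partial_\tau\epsilon$. By~\eqref{eq:epsbound}, $A$ is bounded in $C^5$ on the disc $|w|\le\re\zeta/4$. Taylor's formula gives $A(\omega)=A(\zeta)+w\,\partial A(\zeta)+w^2A^{(2)}$, with
\[
A^{(2)}=\frac{\bar w}{w^2}\,\bar\partial A(\zeta)+\int_0^1(1-s)\Bigl(\partial^2A+2\,\frac{\bar w}w\,\partial\bar\partial A+\frac{\bar w^2}{w^2}\,\bar\partial^2A\Bigr)(\zeta+sw)\dd s .
\]
The function $\bar\partial A$ vanishes on the closed upper half-plane, which contains $\omega$. Hence $|\nabla^j\bar\partial A|\lesssim|w|^{4-j}$ on the segment $[\zeta,\omega]$ for $j\le4$. By the Leibniz rule, the derivatives of order at most $3$ of $A^{(2)}$, with $\omega$ and $\zeta$ regarded as independent variables, are bounded at the points under consideration.

The total derivative of $\epsilon^{(2)}$ in $\tau$ is $(\partial_\tau\epsilon)^{(2)}+\nabla_\zeta\epsilon^{(2)}\cdot\partial_\tau\zeta$. Thus $|\partial_\omega^j\partial_\tau^l\epsilon^{(2)}|\lesssim1$ for $j\le2$ and $l\le1$. For small $c_0$, the lemma follows from
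\[
\epsilon=w\,\bigl(\epsilon^{(1)}+w\epsilon^{(2)}\bigr),\qquad
\frac1\epsilon-\frac1{\epsilon^{(1)}w}=-\frac{\epsilon^{(2)}}{\epsilon^{(1)}\,(\epsilon^{(1)}+w\epsilon^{(2)})}\,.\qedhere
\]
\end{proof}

\section{Study of the Green functions}

\subsection{Green functions in Fourier variables}

Let $\chi(\tau,r)$ be a smooth cutoff, equal to $1$ for $r\le\kappa(\tau)+c_1/3$ and to $0$ for $r\ge\kappa(\tau)+2c_1/3$. Fix $r_1\ge1+\max\kappa+c_1$ such that $r_1^2\ge2\Nrm\Phi{L^\infty}$. We define
\begin{equation*}
\widehat G_+(t,k)=a\,e^{-i\zeta t},\qquad\widehat G_-(t,k)=\bar a\,e^{i\bar\zeta t},\qquad a=\frac{-i\chi}{\epsilon^{(1)}\varpi(\zeta)},
\end{equation*}
all extended by zero outside $U$. By Lemma~\ref{lem:zeta},
\begin{equation}\label{eq:a}
|(r\partial_r)^ja|\lesssim1,\qquad|(r\partial_r)^j\partial_\tau a|\lesssim r^4,\qquad j\le2 .
\end{equation}

\begin{prop}\label{prop:decomposition}
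Let $\ell(r)=\weight r^{-4}\ln(2+1/r)$. Then
\begin{equation}\label{eq:decomposition}
\widehat\rho=(\widehat G_++\widehat G_-)*\widehat\Sigma+\rhor,\qquad|\rhor(t,k)|+|\partial_\tau\rhor(t,k)|\lesssim\ell(r)\weight t^{-2}.
\end{equation}
\end{prop}

\begin{proof}
The identity defines $\rhor$. In~\eqref{eq:Volterra} we have $|K|\le t$ and $|\partial_\tau K|\lesssim r^4t^3\weight{rt}^{-5}$, so $\partial_\tau K$ is bounded in $L^1_t$. Gr\"onwall's lemma gives $|\widehat\rho|+|\partial_\tau\widehat\rho|\lesssim\weight r^{-4}$ for $t\le1$. Together with~\eqref{eq:a}, this proves the estimate for $t\le1$.

Let $t\ge1$. The Laplace transform of $\rhor$ is $H\widetilde S$, where
\[
H(\omega)=\frac1{\epsilon(\omega)}-\varpi(\omega)\Bigl(\frac{ia}{\omega-\zeta}+\frac{i\bar a}{\omega+\bar\zeta}\Bigr).
\]
The function $H$ is holomorphic for $\im\omega>0$, and $H(-\bar\omega)=\overline{H(\omega)}$. For fixed $k$, $\partial_\omega^2(H\widetilde S)$ is $O(|\omega|^{-3})$ at infinity. Therefore
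\begin{equation}\label{eq:inversion}
t^2\,\partial_\tau^l\rhor(t,k)=-\frac1{2\pi}\int_{\R+i/t}e^{-i\omega t}\,\partial_\omega^2\bigl(\widetilde S\,\partial_\tau^lH\bigr)\dd\omega,\qquad l\le1 .
\end{equation}

Suppose that $r\ge r_1$. Then $H=1/\epsilon$ and $|\epsilon|\ge1/2$. By Lemma~\ref{lem:Phi} and~\eqref{eq:dtau}, the functions $\partial_\omega^j\partial_\tau^l\epsilon$ are uniformly bounded for $j\le2$, and uniformly bounded in $L^1(\R+i/t)$ for $j=1,2$. The same is then true of $\partial_\omega^j\partial_\tau^lH$. By~\eqref{eq:Ssymbol}, the integral in~\eqref{eq:inversion} is $O(r^{-4})$.

Suppose that $r\le r_1$, and set $d=|\omega|+r$. We claim that
\begin{equation}\label{eq:H}
|\partial_\omega^j\partial_\tau^lH|\lesssim\min(1,d^2)\,d^{-j},\qquad\im\omega>0,\quad j\le2,\quad l\le1 .
\end{equation}
This concludes the proof, since by~\eqref{eq:Ssymbol} the integral in~\eqref{eq:inversion} is then bounded by $C\int_r^\infty\min(1,s^2)s^{-3}\dd s\lesssim\ln(2+1/r)$.

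To prove~\eqref{eq:H}, we may assume that $\re\omega\ge0$. If $(\tau,r)\in U$ and $|\omega-\zeta|\le c_0$, we write
\[
H=\frac{1-\chi}\epsilon+\chi\Bigl(\frac1\epsilon-\frac1{\epsilon^{(1)}\,(\omega-\zeta)}\Bigr)-ia\,\frac{\varpi(\omega)-\varpi(\zeta)}{\omega-\zeta}-\frac{i\bar a\,\varpi(\omega)}{\omega+\bar\zeta}\,.
\]
On the support of $1-\chi$ we have $|\epsilon|\gtrsim1$, by Lemma~\ref{lem:zeros} and compactness. The second term is controlled by Lemma~\ref{lem:pole}, and the last two are smooth.

In the remaining region, the term of $H$ containing $\varpi$ satisfies~\eqref{eq:H}, because $\varpi$ vanishes to third order at $0$. By~\eqref{eq:epsbound}, so does $1/\epsilon$, provided that $|\epsilon|\gtrsim1+d^{-2}$ there. For $r\ge r_0$, this lower bound follows from Lemma~\ref{lem:zeros} and compactness. For $r\le r_0$ and $|\omega|\ge1/2$, it follows from~\eqref{eq:exp} and Lemma~\ref{lem:zeta}(ii). Finally, let $r\le r_0$, $|\omega|\le1/2$ and $z=\omega/r$. If $|z|$ exceeds a large constant, then $|\Phi_q(z)|\ge\frac12|z|^{-2}\ge2r^2$. Otherwise $|\Phi_q(z)|\ge c\ge2r_0^2$, by Lemma~\ref{lem:zeros} and the smallness of $r_0$. In both cases $|\epsilon|\ge|\Phi_q(z)|/(2r^2)\gtrsim d^{-2}$.
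\end{proof}

\subsection{Green functions in the physical space}

The next lemma is the usual stationary phase argument, adapted to a complex phase of class $C^3$.

\begin{lem}\label{lem:dispersion}
Assume that $m>5$, and let $n\in\{-1,0\}$. Let $Y$ be a polynomial on $\R^3$. Let $b(r)$ be a $C^2$ function supported in the support of $\chi(\tau,\cdot)$, with $|b^{(j)}(r)|\lesssim r^{n-j}$ for $j\le2$. Then, uniformly in $\tau$, $x$ and $t\ge0$,
\[
\Bigl|\int_{\R^3}e^{ik\cdot x-i\zeta t}\,b(r)\,Y(k/r)\dd k\Bigr|\lesssim\weight t^{-(3+n)/2}.
\]
\end{lem}

\begin{proof}
We may assume that $t\ge1$. The angular integral has the form $\int_{-1}^1e^{ir|x|s}\,Y_x(s)\dd s$, where $Y_x$ is a polynomial of bounded degree with bounded coefficients. It thus equals $\sum_\pm e^{\pm ir|x|}B_\pm(r|x|)$, with $|B_\pm^{(j)}(y)|\lesssim\weight y^{-1-j}$. After a dyadic partition of unity, we have to sum over dyadic $\varrho\lesssim1$ integrals $\int e^{i\phi}A\dd r$, where $A$ is supported in $r\asymp\varrho$ and
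\[
\phi=\pm r|x|-t\zeta,\qquad\im\phi\ge0,\qquad|A^{(j)}|\lesssim\varrho^{2+n-j}\weight{\varrho|x|}^{-1}\quad(j\le2).
\]
The terms with $\varrho\le t^{-1/2}$ are $O(\varrho^{3+n})$, and their sum is acceptable.

Let $\varrho>t^{-1/2}$. By Lemma~\ref{lem:zeta}(iii), $|\phi''|\asymp|\re\phi''|\asymp t$ and $|\phi'''|\lesssim t/\varrho$. If $|x|\notin[t\varrho/C,Ct\varrho]$ with $C$ large, then $|\phi'|\gtrsim t\varrho$. Two integrations by parts give $O(\varrho^{3+n}(t\varrho^2)^{-2})$, and the sum of these terms is again acceptable.

There remain boundedly many $\varrho$, for which $|x|\asymp t\varrho$. The set where $|\re\phi'|\le t^{1/2}$ is an interval of length $O(t^{-1/2})$. Outside it we integrate by parts once, and we use $\int|\phi''||\phi'|^{-2}\lesssim\int|\re\phi''||\re\phi'|^{-2}\lesssim t^{-1/2}$. We obtain the bound
\[
t^{-1/2}\bigl(\Nrm A{L^\infty}+\Nrm{A'}{L^1}\bigr)\lesssim t^{-3/2}\varrho^n\le t^{-(3+n)/2}.\qedhere
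\]
\end{proof}

\subsection{Green functions in the phase space}

The response of the particles to the waves is $W_\pm=\cT\widehat G_\pm$. Resonant particles are accelerated during a time of order $1/\Gamma$, which may be arbitrarily long. The next lemma uses the fact that their number is controlled by $\im\epsilon$.

\begin{lem}\label{lem:W}
For $(\tau,r)\in U$ and $t\ge0$, one has $|\widehat G_\pm|+r\Nrm{W_\pm}{L^2_v}\lesssim1$ and
\[
|\partial_\tau\widehat G_\pm|+r\Nrm{\partial_\tau W_\pm}{L^2_v}\lesssim1+r^4\,t\,e^{-\Gamma t}+r^5\min(t,\Gamma^{-1}).
\]
\end{lem}

\begin{proof}
The bounds on $\widehat G_\pm$ follow from~\eqref{eq:a} and Lemma~\ref{lem:zeta}(i). Since $W_-(v)=\overline{W_+(-v)}$, it suffices to study
\begin{equation}\label{eq:W}
r\,W_+=a\,e^{-irut}\,D_q\mu\;\varphi(w),\qquad w=ru-\zeta,\qquad\varphi(w)=\frac{e^{iwt}-1}w\,.
\end{equation}
As $\im w=\Gamma\ge0$, we have
\begin{equation}\label{eq:varphi}
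|\varphi(w)|\le\min\Bigl(t,\frac2{|w|}\Bigr)\le2\min(t,\Gamma^{-1}),\qquad|\varphi'(w)|\le\frac{te^{-\Gamma t}+|\varphi(w)|}{|w|}\,.
\end{equation}
Let $\cR=\{v:|w|\le c_0\}$. On this set $u\asymp1/r$, so that by~\eqref{eq:hyp} and~\eqref{eq:Dq},
\begin{equation}\label{eq:tail}
\Nrm{D_q\mu}{L^\infty(\cR)}\lesssim r^{m+1}\lesssim r,\qquad\Nrm{\partial_\tau D_q\mu}{L^2(\cR)}\lesssim r^{m+7/2}\lesssim r^5 .
\end{equation}
We claim that
\begin{equation}\label{eq:resonant}
\Nrm{D_q\mu/w}{L^2(\cR)}\lesssim r .
\end{equation}
Since $\mu$ is nonincreasing, $u\,D_q\mu\le0$. Hence, by~\eqref{eq:Plemelj},
\begin{equation}\label{eq:L1perp}
\int|D_q\mu|\dd v_\perp=|D_qF(u)|=\frac{r^2}\pi\,|\im\epsilon(ru)| .
\end{equation}
Let $I=\{\omega\in\R:|\omega-\zeta|\le c_0\}$. Using~\eqref{eq:tail} and the bound $|\epsilon|\lesssim|\omega-\zeta|$ on $I$, we get
\[
\int_\cR\frac{|D_q\mu|^2}{|w|^2}\dd v\lesssim r^2\int_I\frac{|\im\epsilon|}{|\epsilon|^2}\dd\omega=r^2\int_I\Bigl|\im\frac1\epsilon\Bigr|\dd\omega .
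\]
The function $\im(1/\epsilon)$ has a constant sign on $I\subset(0,\infty)$. Let $I'$ be $I$ minus a small interval centered at $\re\zeta$. By symmetry, $|\int_{I'}(\omega-\zeta)^{-1}\dd\omega|\le\pi$. Lemma~\ref{lem:pole} thus gives $\int_{I'}|\im(1/\epsilon)|\le|\int_{I'}1/\epsilon|\lesssim1$. Letting $I'$ increase to $I$ proves~\eqref{eq:resonant}.

In particular $\Nrm{D_q\mu/w}{L^2(\R^3)}\lesssim1$, which gives the bound on $W_+$. We now differentiate~\eqref{eq:W} in $\tau$ and use~\eqref{eq:varphi}. The term with $\partial_\tau a$ is $O(1)$ in $L^2_v$. The term with $\partial_\tau D_q\mu$ is $O(1)$ outside $\cR$, and $O(r^5\min(t,\Gamma^{-1}))$ on $\cR$ by~\eqref{eq:tail}. By~\eqref{eq:resonant}, the term with $\varphi'(w)\,\partial_\tau\zeta$ is bounded by $Cr^4\bigl(te^{-\Gamma t}+1+r\min(t,\Gamma^{-1})\bigr)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

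\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:L2}]
By~\eqref{eq:Duhamel} and~\eqref{eq:decomposition},
\[
\widehat f=e^{-irut}\,\widehat g+(W_++W_-)*\widehat\Sigma+\cT\rhor .
\]
Here $g$ and $\Sigma$ do not depend on $\h$. Moreover $\Nrm g{L^2}\lesssim1$, since the Fourier transform of $g$ in $(x,v)$ is $O(\weight k^{-4}\weight\xi^{-4})$. By~\eqref{eq:Dq} and~\eqref{eq:decomposition}, for $l\le1$,
\begin{equation}\label{eq:remainder}
\Nrm{\partial_\tau^l(\cT\rhor)}{L^2_v}+r^{-1}|\partial_\tau^l\rhor|\lesssim r^{-1}\weight r^2\ell(r)\in L^2(\dd k).
\end{equation}
Together with Lemma~\ref{lem:W} and~\eqref{eq:Sigma}, this gives
\begin{equation}\label{eq:majorant}
\Nrm{\widehat f(t,k)}{L^2_v}+|\widehat E(t,k)|\lesssim\Nrm{\widehat g(k)}{L^2_v}+r^{-1}\weight r^2\ell(r),
\end{equation}
which proves the first assertion.

We turn to~\eqref{eq:upper} and write $\delta=\delta(\h,T)$. Taking $R=1$ in~\eqref{eq:delta} shows that $\delta\gtrsim\h^2$. By~\eqref{eq:remainder}, the remainders therefore contribute $O(\delta)$. For the waves, let
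\[
N(t,r)=\sum_\pm\Bigl(|\widehat G_{\h,\pm}-\widehat G_{0,\pm}|+r\Nrm{W_{\h,\pm}-W_{0,\pm}}{L^2_v}\Bigr).
\]
This function vanishes for $r\ge r_1$, and $|\widehat\Sigma(t,k)|\lesssim r^{\nu-1/2}\weight t^{-2}$ for $r\le r_1$. By the Minkowski inequality and the Plancherel theorem, it suffices to prove that
\begin{equation}\label{eq:goal}
\int_0^{r_1}r^{2\nu}N(t,r)^2\,\frac{\dd r}r\lesssim\delta^2\qquad\text{for }t\le T .
\end{equation}

Put $R=2/r$ if $\Upsilon=\infty$, and $R=(1+\Upsilon)\,r_1/r$ otherwise. On $U$ we have $R\ge1$ and $\Gamma\gtrsim R^3\mu(R)$. This follows from~\eqref{eq:Landau} in the first case, and from $\mu(R)=0$ in the second. Let $\Gamma_T=R^3\mu(R)+1/T$, which does not depend on $\tau$. For $t\le T$, we have $e^{-\Gamma t}\lesssim e^{-c\Gamma_Tt}$ and $\min(t,\Gamma^{-1})\lesssim\Gamma_T^{-1}$. Integrating the estimate of Lemma~\ref{lem:W} over $\tau\in[0,\h^2]$, we obtain
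\[
N(t,r)\lesssim\min\Bigl(1,\ \h^2+\h^2r^4\,t\,e^{-c\Gamma_Tt}+\frac{\h^2r^5}{\Gamma_T}\Bigr).
\]
The region $R^{-\nu}\le2\delta$ contributes $O(\delta^2)$ to~\eqref{eq:goal}, because $N\lesssim1$. In the complementary region, we use that $\h^2+R^4\Gamma_T\ge\h^2R^{-\nu}/\delta$ by~\eqref{eq:delta}. This gives $R^4\Gamma_T\ge\h^2R^{-\nu}/(2\delta)$, that is, $\Gamma_T\gtrsim\h^2r^{4+\nu}/\delta$. Hence, in that region,
\[
r^\nu N\lesssim\h^2r^\nu+\delta\,y\,e^{-cy}+\delta\,r,\qquad y=\h^2r^{4+\nu}t/\delta .
\]
Since $\int_0^\infty y^2e^{-2cy}\dd y/y<\infty$, Inequality~\eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:L2}]
Constants may now depend on $g$. By~\eqref{eq:majorant}, the formulas~\eqref{eq:resolvent} hold for all $\im\omega>0$. Let $\sigma_0$ be small and let $M\ge1$ be a constant to be chosen last. For $R\ge R_0$ and $T\ge T_0:=2M/\sigma_0$, set
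\[
\sigma=\frac{\h^2}{R^4}+R^3\mu(R)+\frac MT,\qquad\Omega=\Bigl\{k:\frac1{4R}\le r\le\frac1{2R}\Bigr\},\qquad\omega_k=\re\zeta(0,r)+2i\sigma .
\]
As $m>3$, we have $\sigma\le\sigma_0$ if $R_0$ is large. Thus $\omega_k$ is as close to $1$ as we wish. The numbers $\sigma_0$, $R_0$ and the constants below do not depend on $M$.

Let $k\in\Omega$, and evaluate all transforms at $\omega_k$. By Lemma~\ref{lem:zeta}(ii), $|\epsilon_0|\lesssim\sigma+\Gamma\lesssim\sigma$. By~\eqref{eq:exp}, $|\epsilon_\h-\epsilon_0|\asymp\h^2R^{-4}\le\sigma$. Consequently,
\begin{equation}\label{eq:gap}
\Bigl|\frac1{\epsilon_\h}-\frac1{\epsilon_0}\Bigr|\gtrsim\frac{\h^2}{R^4\sigma^2}\,.
\end{equation}
Next, \eqref{eq:resolvent} gives
\[
\widetilde f_\h-\widetilde f_0=\frac{\widetilde S}{r\,(ru-\omega_k)}\Bigl[\Bigl(\frac1{\epsilon_\h}-\frac1{\epsilon_0}\Bigr)\partial_u\mu+\frac{q^2}{\epsilon_\h}\,\frac{D_q\mu-\partial_u\mu}{q^2}\Bigr].
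\]
As $q\to0$, the last quotient tends to $\partial_u^3\mu/24$ in $L^2$. The functions $\partial_u\mu$ and $\partial_u^3\mu$ are linearly independent, since $\widehat\mu(0)\ne0$. For large $R_0$, the norm of the bracket in $L^2(\weight v^{-2}\dd v)$ is therefore at least a constant times the left-hand side of~\eqref{eq:gap}. Also $|ru-\omega_k|\lesssim\weight v$.

Let $Z$ be either $f_\h-f_0$ or $E_\h-E_0$, and let $|\cdot|$ denote the norm of $L^2_v$ in the first case. In both cases we have shown that $|\widetilde Z(\omega_k,k)|\gtrsim r^{-1}|\widetilde S|\,\h^2R^{-4}\sigma^{-2}$. If $Q\ne0$, then $|\widetilde S|\gtrsim1$ by~\eqref{eq:Sexp}. If $Q=0$, then $\widetilde S$ differs from $k\cdot Q_x+ik\cdot Q_v$ by an arbitrarily small multiple of $r$, and the real vectors $Q_x$, $Q_v$ are not both zero. In either case $\int_\Omega r^{-2}|\widetilde S|^2\dd k\gtrsim R^{-2\nu}$. The Cauchy--Schwarz inequality in time and the Plancherel theorem now yield
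\begin{equation}\label{eq:lower}
\Bigl(\frac{\h^2R^{-\nu}}{R^4\sigma}\Bigr)^2\lesssim\sigma^2\int_\Omega|\widetilde Z(\omega_k,k)|^2\dd k\lesssim\sigma\int_0^\infty e^{-2\sigma t}\Nrm{Z(t)}{L^2}^2\dd t .
\end{equation}

Since $\mu$ is nonincreasing, restricting the supremum in~\eqref{eq:delta} to $R\ge R_0$ loses at most a factor $R_0^{7+\nu}$. We can thus choose $R\ge R_0$ so that the left-hand side of~\eqref{eq:lower} is at least $c\,\delta^2/M^2$. For $t\ge T$, the upper bound gives $\Nrm{Z(t)}{L^2}\lesssim\delta(\h,t)\le(t/T)\,\delta$. As $\sigma T\ge M\ge1$, we arrive at
\[
\frac{\delta^2}{M^2}\lesssim\sup_{t\le T}\Nrm{Z(t)}{L^2}^2+e^{-2M}\delta^2,
\]
where the last term is absent if $T=\infty$. We conclude by fixing $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Linfty}]
The function $(1+r^{-1})\,\ell(r)$ is integrable on $\R^3$. Hence $\rhor$ contributes $O(\weight t^{-2})$ in $L^\infty$ to $\rho$, $E$, $\partial_\tau\rho$ and $\partial_\tau E$.

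We insert~\eqref{eq:Sigma} in the first term of~\eqref{eq:decomposition}. The kernels which act on $Q\psi''$ and on $J$ have the symbols $\widehat G_\pm$ and $ik\,\widehat G_\pm$ for the density, and $-ikr^{-2}\widehat G_\pm$ and $r^{-2}(k\otimes k)\widehat G_\pm$ for the field. By Lemma~\ref{lem:dispersion} and complex conjugation, the third kernel is $O(\weight t^{-1})$ in $L^\infty$ and the others are $O(\weight t^{-3/2})$. Convolution with $\weight t^{-2}$ preserves these rates, which proves~\eqref{eq:decay}.

Next, $\partial_\tau\widehat G_+=(\partial_\tau a-it\,a\,\partial_\tau\zeta)\,e^{-i\zeta t}$, and both amplitudes carry a factor $r^4$. Lemma~\ref{lem:dispersion} with $n=0$ shows that the derivatives in $\tau$ of the four kernels are $O(\weight t^{-1/2})$. Integration over $\tau\in[0,\h^2]$ gives~\eqref{eq:limit}.

Assume now that $Q\ne0$. Fix $\xi\ne0$, set $k=\xi/\sqrt t$ and let $t\to\infty$. By Lemma~\ref{lem:zeta}(iii), $\zeta t=t+\frac32\theta|\xi|^2+o(1)$. Moreover,
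\[
a\to\frac{-i}{2\varpi(1)},\qquad\int_0^te^{i\zeta s}\,\widehat\Sigma(s,k)\dd s\to Q\int_0^\infty e^{is}\psi''(s)\dd s=iQ\,\varpi(1).
\]
Thus $\widehat\rho(t,\xi/\sqrt t)=Q\cos(t+\frac32\theta|\xi|^2)+o(1)$, and this function is dominated by $C\ln(2+1/|\xi|)$. The Fourier transform of $y\mapsto tE(t,\sqrt t\,y)$ is $-i\xi|\xi|^{-2}\widehat\rho(t,\xi/\sqrt t)$. Every sequence of times tending to infinity has a subsequence which converges modulo $2\pi$. Along it, the rescaled fields converge to a nonzero tempered distribution. Hence $\liminf t\Nrm{E(t)}{L^\infty}>0$.

Finally, let $\mu$ decay faster than any power, and suppose that $\Nrm{\rho_\h-\rho_0}{L^\infty}\lesssim\h^2\weight t^{-\alpha}$ for some $\alpha\in(1/2,1)$. Let $\phi\ge0$ be a nonzero smooth function supported in $[\frac14,\frac12]$. Fix $n\ge1$, and for large $R$ set $\sigma=R^{-n}$ and $\omega_k=\re\zeta(0,r)+i\sigma$. We rescale $k$ by $R$ and use Lemma~\ref{lem:zeta}(i) together with the inequality $\Nrm{\widehat b}{L^1}\lesssim\Nrm b{L^2}^{1/4}\Nrm{\Delta b}{L^2}^{3/4}$. This shows that the Fourier transform of $k\mapsto\phi(Rr)e^{i\omega_kt}$ has $L^1$ norm $O(\weight t^{3/2}e^{-\sigma t})$. Therefore
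\[
\Bigl|\int\phi(Rr)\,(\widetilde\rho_\h-\widetilde\rho_0)(\omega_k,k)\dd k\Bigr|\lesssim\h^2\sigma^{\alpha-5/2}.
\]
We divide by $\h^2$ and let $\h\to0$. The integrand becomes $-\phi(Rr)\,\widetilde S\,\epsilon_0^{-2}\,\partial_\tau\epsilon|_{\tau=0}$. As $R\to\infty$, we have $\Gamma=o(\sigma)$ by~\eqref{eq:Landau}. So~\eqref{eq:Sexp} and~\eqref{eq:exp} give $\widetilde S\sim iQ$, $\epsilon_0\sim2i\sigma$ and $\partial_\tau\epsilon\sim-r^4/4$. We obtain $R^{-7}\lesssim\sigma^{\alpha-1/2}=R^{-n(\alpha-1/2)}$, which is false when $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scattering}]
By~\eqref{eq:Landau}, $\Gamma>0$ on $U$. Proposition~\ref{prop:decomposition} then shows that $\widehat\rho(\cdot,k)$ is integrable in time for each $k\ne0$. By~\eqref{eq:Duhamel}, $e^{irut}\widehat f(t,k)$ converges in $L^2_v$ to
\[
\widehat f^\infty=\widehat g+\frac ir\,\widetilde\rho(ru,k)\,D_q\mu=\widehat g+\frac ir\,\widetilde S(ru,k)\,\frac{D_q\mu}{\epsilon(ru)}\,.
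\]
By~\eqref{eq:majorant} and dominated convergence, the limit holds in $L^2(\R^6)$. The bound by $\delta(\h,\infty)$ follows from Theorem~\ref{thm:L2}.

Assume that $|\nabla\mu|\lesssim\weight v\mu$, and let $\mathcal A=\{(k,u):r\le2r_0,\ \bigl||ru|-1\bigr|\le1/4\}$. Outside $\mathcal A$, Proposition~\ref{prop:decomposition} and the bound $|\zeta-1|\le1/8$ give $|\partial_\tau^l\widetilde\rho(ru,k)|\lesssim\ell(r)$ for $l\le1$. As in~\eqref{eq:remainder}, this region contributes $O(\h^2)$ to $\Nrm{f_\h^\infty-f_0^\infty}{L^2}$.

For $|u|\ge1$, we have $|\partial_u\mu|=|u|\,|\nabla\mu|/|v|\lesssim|u|\,\mu(|u|)\lesssim|F'(u)|$. Averaging, we get $|D_q\mu|\lesssim|D_qF(u)|$ on $\mathcal A$. With~\eqref{eq:L1perp}, this gives $\Nrm{D_q\mu/\epsilon}{L^2(\dd v_\perp)}\lesssim r^2$ there. Set
\[
\Lambda:=\frac{D_q\mu}{\epsilon_\h}-\frac{D_0\mu}{\epsilon_0}=\frac1{\epsilon_0}\Bigl((\epsilon_0-\epsilon_\h)\,\frac{D_q\mu}{\epsilon_\h}+D_q\mu-D_0\mu\Bigr).
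\]
The two expressions, together with~\eqref{eq:Dq}, \eqref{eq:exp} and Lemma~\ref{lem:zeta}(ii), show that on $\mathcal A$
\[
\Nrm\Lambda{L^2(\dd v_\perp)}\lesssim r^2\min\Bigl(1,\frac{\h^2}{\bigl|r|u|-\re\zeta(0,r)\bigr|}\Bigr).
\]
The square of the right-hand side has integral $O(r^3\h^2)$ in $u$. Since $|\widetilde S|\lesssim1$ on $\mathcal A$, Inequality~\eqref{eq:scattering} follows.

For the Maxwellian, $D_q\mu$ is the product of $D_qF(u)$ and a fixed Gaussian in $v_\perp$. By~\eqref{eq:Plemelj},
\[
\Nrm\Lambda{L^2(\dd v_\perp)}=c\,r^2\Bigl|\frac{\im\epsilon_\h}{\epsilon_\h}-\frac{\im\epsilon_0}{\epsilon_0}\Bigr|=c\,r^2\,\frac{|\im(\epsilon_\h\bar\epsilon_0)|}{|\epsilon_\h\epsilon_0|}\,.
\]
Consider the small values of $r$ such that $\h^2\le r^{-7}e^{-1/(2r^2)}\le2\h^2$. They satisfy $r\asymp|\ln\h|^{-1/2}$, and the corresponding $k$ form a shell of volume of order $r^5$. Let $\omega_*=1+O(r^2)$ be the real zero of $\re\epsilon_0$ near $1$, and let $|ru-\omega_*|\le c'\h^2r^4$ with $c'$ small. By~\eqref{eq:Plemelj}, $\im\epsilon_0$ and $\im\epsilon_\h$ are both of order $r^{-3}e^{-1/(2r^2)}\asymp\h^2r^4$. By~\eqref{eq:exp}, $|\re\epsilon_0|\lesssim c'\h^2r^4$ and $|\re\epsilon_\h|\asymp\h^2r^4$. Hence $\Nrm\Lambda{L^2(\dd v_\perp)}\gtrsim r^2$ for $u$ in an interval of length of order $\h^2r^3$. If $Q\ne0$, then $|\widetilde S|\gtrsim1$ there, and so $\Nrm{f_\h^\infty-f_0^\infty}{L^2}^2\gtrsim\h^2r^{10}\asymp\h^2|\ln\h|^{-5}$.
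\end{proof}

\end{document}
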